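\documentclass[11pt,english]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\p{{\overline{p}}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bE{\mathbf{E}}
\def\bF{\mathbf{F}}
\def\bL{\mathbf{L}}
\def\bP{\mathbf{P}}
\def\gZ{\mathfrak{Z}}
\def\cU{\mathcal{U}}
\def\crG{\mathscr{G}}
\def\crH{\mathscr{H}}
\def\tv{{\mathtt v}}
\def\rc{{\mathring{\mathtt c}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}

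\title{Nonabelian Poincar\'e duality and intersection homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55N33, 57P10, 57N80, 55R80}
\keywords{Intersection homology; nonabelian Poincar\'e duality; Deligne sheaf; configuration spaces; cobordism}

\begin{document}

\begin{abstract}
We prove Poincar\'e duality for topological pseudomanifolds with coefficients in a space instead of a ring. For any perversity, the space of allowable cycles of codimension $c$, with coefficients in a $(c-1)$-connected space, is equivalent to the space of sections of a nonabelian Deligne sheaf. We deduce intersection versions of the Pontryagin--Thom theorem and of the scanning theorem for configuration spaces.
\end{abstract}

\maketitle

\section*{Introduction}

On a manifold, Poincar\'e duality is the abelian case of a statement about mapping spaces. Maps to an Eilenberg--MacLane space correspond to cycles, maps to a Thom space correspond to submanifolds (\cite{Thom}), and maps to an iterated suspension correspond to configurations of labelled points (\cite{May,Seg,McD,Bod}). The nonabelian Poincar\'e duality of Salvatore and Lurie (\cite{Sal}, \cite[Section 5.5.6]{HA}) extends the last case to all highly connected targets. On a singular space, Goresky and MacPherson restored the abelian case by restricting the way a cycle meets the strata (\cite{GM1,GM2}). Saralegi-Aranguren and Tanr\'e proved this duality for every commutative ring and every second-countable oriented topological pseudomanifold (\cite{ST}).

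\medskip
We show that the condition of Goresky and MacPherson also restores the nonabelian statements. Let $X$ be a second-countable topological pseudomanifold with a perversity $\p$, and let $\bF$ be a local system of pointed $(c-1)$-connected spaces on its regular part. The homological object is a space $\gZ^{\infty,\p}(X;\bF)$ of allowable cycles of codimension $c$. The cohomological object is a sheaf of spaces $\bP_\p\bF$, given by Deligne's formula with connective covers as truncations. Our main result, Theorem~\ref{thm:dual}, is an equivalence
$$\gZ^{\infty,\p}(X;\bF)\xrightarrow{\ \simeq\ }\Gamma(X;\bP_\p\bF),$$
together with its version with compact supports. The integer $c$ and the perversity are arbitrary. No orientation, triangulation or tubular neighborhood is required.

\smallskip
Section~\ref{sec:back} contains the background and the construction of $\bP_\p\bF$. In Section~\ref{sec:cycles}, we define the cycles and prove a purity statement and a moving lemma. Section~\ref{sec:dual} establishes the duality. For a Thom space, it classifies allowable submanifolds up to allowable cobordism (Corollary~\ref{cor:PT}). In Section~\ref{sec:conf}, we impose Gajer's allowability condition (\cite{Gaj}) on families of labelled configurations. We prove that scanning identifies the resulting homotopy type with a space of sections of a nonabelian Deligne sheaf (Theorem~\ref{thm:scan}). For configuration spaces, this provides a link between intersection homotopy groups and perverse sheaf theory, of the kind asked for in the introduction of \cite{CST2}.

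\smallskip
The closest earlier works are \cite{Gaj} and \cite{AFT}. Gajer's intersection Dold--Thom theorem concerns abelian coefficients in the PL setting. Ayala, Francis and Tanaka prove a nonabelian duality between factorization homology and section spaces on conically smooth stratified spaces, under connectivity hypotheses tied to the dimensions of the strata. They also observe that intersection chains satisfy their axioms. For conically smooth spaces, the descent property of compactly supported sections used in Section~\ref{sec:conf} is essentially theirs. The new point here is that, unstably and in every codimension, allowability of cycles is dual to passing to connective covers along the strata. Our space of cycles is modelled on Levine's homotopy coniveau tower (\cite{Lev}). The moving lemma is a stratified form of the extension theorem of Eilenberg and Borsuk (\cite{Eil,Bor}).

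\smallskip
One feature of the abelian theory does not survive. For general coefficients, these spaces depend on the stratification, even for the perversities of \cite{GM1}; see Example~\ref{ex:strat}.

\medskip
Sheaves take their values in the $\infty$-category of spaces, and all limits, colimits and fibers of spaces are homotopical. A space is \emph{$m$-connective} if it is $(m-1)$-connected. Thus $0$-connective means non-empty, and the condition is void for $m<0$. For a pointed space or sheaf $E$, we write $\tau_{<e}E$ for its Postnikov truncation, which is a point if $e\leq0$, and we set $\tau_{\geq e}E=\fib(E\to\tau_{<e}E)$. Dimension means covering dimension, with $\dim\emptyset=-\infty$; we refer to \cite{HW}. The open cone is $\rc L=L\times[0,\infty[\,/L\times\{0\}$, with apex $\tv$.

\tableofcontents

\section{Background}\label{sec:back}

\subsection{Pseudomanifolds}
Throughout, $X$ is a second-countable pseudomanifold of dimension $n$, as in \cite{ST}. It is a Hausdorff space filtered by closed subsets
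$$\emptyset=X_{-1}\subset X_0\subset\dots\subset X_n=X.$$
Each $X_s\setminus X_{s-1}$ is a topological $s$-manifold, whose components are the \emph{strata} of dimension~$s$. A point of such a stratum has a \emph{conical chart}, that is, a neighborhood filtered homeomorphic to $\R^s\times\rc L$, where $L$ is a compact pseudomanifold. For $s=n$, we take $L=\emptyset$ and $\rc L=\{\tv\}$. The strata form a locally finite family. We set $\Sigma=X_{n-1}$ and $M=X\setminus\Sigma$.

A \emph{perversity} $\p$ assigns an integer to each stratum, and $0$ to the regular ones. For a singular stratum, $D\p(S)=\codim S-2-\p(S)$.

\subsection{Sheaves of spaces}
The spaces carrying our sheaves are locally compact, Hausdorff, second-countable and finite-dimensional. We keep the same letter for a sheaf and for its inverse image under an inclusion or a projection. The following standard facts are used.

\begin{enumerate}[(S1)]
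\item Inverse images preserve finite limits and truncations, and equivalences are detected on stalks (\cite[Proposition 5.5.6.28, Sections 7.2.1 and 7.2.3]{HTT}). In particular, sections glue along finite closed covers.
\item For a closed subset $B$, we have $\Gamma(B;\bE)\simeq\colim_{U\supset B}\Gamma(U;\bE)$, where $U$ is open (\cite[Corollary 7.1.5.6]{HTT}).
\item If $Q$ is contractible, then $\Gamma(Y;\bE)\to\Gamma(Q\times Y;\bE)$ is an equivalence (\cite[Section A.2]{HA}). By (S1), inverse image under a projection with fiber $\R^k$ or $\Delta^k$ therefore commutes with direct images.
\item On a manifold or a locally finite polyhedron, locally constant sheaves correspond to fibrations, compatibly with restrictions and spaces of sections (\cite[Sections A.1 and A.4]{HA}).
\end{enumerate}

If $\bE$ is pointed and $T\subset Y$ is closed, we set
$$\Gamma_T(Y;\bE)=\fib\big(\Gamma(Y;\bE)\to\Gamma(Y\setminus T;\bE)\big),\qquad
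\Gamma_c(Y;\bE)=\colim_{T\text{ compact}}\Gamma_T(Y;\bE).$$
A point of $\Gamma_T(Y;\bE)$ is a section together with a \emph{trivialization} off $T$, that is, a path to the base section over $Y\setminus T$. For a subspace $Y'\subset Y$, we abbreviate $\Gamma_{T\cap Y'}(Y';\bE)$ to $\Gamma_T(Y';\bE)$.

A map $E_\bullet\to E'_\bullet$ of simplicial spaces is a \emph{trivial fibration} if, for each $k\geq0$, the map
$$E_k\to E(\partial\Delta^k)\times_{E'(\partial\Delta^k)}E'_k$$
is surjective on $\pi_0$. Here $E(\partial\Delta^k)$ is the limit over the proper faces of $\Delta^k$.

\begin{enumerate}[(S1)]
\setcounter{enumi}{4}
\item Trivial fibrations are stable under base change, have the lifting property for inclusions of simplicial sets, and induce equivalences of realizations. Every simplicial space receives a trivial fibration from a simplicial set (\cite{MG}, \cite[Section A.5]{SAG}).
\end{enumerate}

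\subsection{The nonabelian Deligne sheaf}
Fix a perversity $\p$, an integer $c\geq0$ and a locally constant sheaf $\bF$ of pointed $c$-connective spaces on $M$. The integer $c$ is part of the data. For each stratum $S$, set
$$e(S)=c-\p(S).$$
Let $U_s=X\setminus X_{s-1}$. We denote by $j\colon U_{s+1}\to U_s$ and $\iota\colon X_s\setminus X_{s-1}\to U_s$ the inclusions.

\begin{definition}
The \emph{nonabelian Deligne sheaf} $\bP=\bP_\p\bF$ equals $\bF$ on $U_n=M$. If it is defined on $U_{s+1}$, we set $\bL=\iota^*j_*(\bP|_{U_{s+1}})$ and
\begin{equation}\label{eq:deligne}
\bP|_{U_s}=\fib\big(j_*(\bP|_{U_{s+1}})\to\iota_*\tau_{<e}\bL\big),
\end{equation}
where $e=e(S)$ on the stratum $S$.
\end{definition}

Thus $\bP|_S=\tau_{\geq e(S)}\bL$ on a singular stratum, and $\bP|_S$ is $e(S)$-connective on every stratum.

\begin{lemma}\label{lem:constr}
In a conical chart $\R^s\times\rc L$, the sheaf $\bP$ is an inverse image from $\rc L$. Its restriction to $\R^s\times\,]0,\infty[\,\times L$ is an inverse image from $L$. The sheaves $\bL$ and $\bP|_S$ are locally constant.
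\end{lemma}

\begin{proof}
By (S4), the sheaf $\bF$ on the regular part of the chart is an inverse image from the regular part of $L$. The function $e$ is constant along the Euclidean factors. By (S1) and (S3), each operation in \eqref{eq:deligne} commutes with inverse image along these factors. The assertions follow by induction on the strata.
\end{proof}

\section{Spaces of intersection cycles}\label{sec:cycles}

\begin{definition}\label{def:allow}
A closed subset $T\subset\Delta^k\times X$ is \emph{allowable} if, for every face $F$ of $\Delta^k$ (including $\Delta^k$) and every singular stratum $S$,
\begin{equation}\label{eq:allow}
\dim\big(T\cap(F\times S)\big)\leq(\dim F+n-c)-\codim S+\p(S)=\dim(F\times S)-e(S).
\end{equation}
It is \emph{thin} if \eqref{eq:allow} holds for all strata, regular or singular.
\end{definition}

This is the condition of \cite{GM1} for a chain of dimension $\dim F+n-c$. Both properties are preserved by restriction to faces. They are also preserved by degeneracies, since the inverse image of a subset under a codegeneracy embeds in its product with $[0,1]$.

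\begin{definition}
The \emph{space of Borel--Moore $\p$-intersection cycles}, $\gZ^{\infty,\p}(X;\bF)$, is the realization of the simplicial space
$$[k]\longmapsto\coprod_{T\subset\Delta^k\times X\text{ thin}}\Gamma_T(\Delta^k\times M;\bF).$$
Using only compact sets $T$, we obtain the \emph{space of $\p$-intersection cycles}, $\gZ^\p(X;\bF)$.
\end{definition}

The singular strata enter this definition only through the inequality \eqref{eq:allow}. Suppose, for instance, that $M$ is oriented and $\bF=K(R,c)$. By Alexander duality, $\Gamma_T(\Delta^k\times M;\bF)$ is then the discrete group of $(k+n-c)$-dimensional Borel--Moore cycles on $T\cap(\mathring\Delta^k\times M)$. If instead $c=n$, $k=0$ and $T\subset M$ is finite, a cycle labels each $x\in T$ by a point of $\Omega^n\bF_x$.

\subsection{Purity}

\begin{lemma}\label{lem:pure}
Let $Q$ be an $N$-manifold and $T\subset Q$ a closed subset with $\dim T\leq N-e$. If $\bE$ is a pointed locally constant sheaf with $\bE\simeq\tau_{<e}\bE$, then $\Gamma_T(Q;\bE)$ is contractible.
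\end{lemma}

\begin{proof}
We may assume $e\geq1$. For an oriented open subset $V\subset Q$ and an abelian group $\pi$, Alexander duality reads
$$R\Gamma_T(V;\pi)\simeq R\mathrm{Hom}\big(R\Gamma_c(T\cap V;\Z),\pi\big)[-N].$$
This complex has no cohomology in degrees less than $e$. The vanishing is a local property, so $H^i_T(Q;\pi)=0$ for $i<e$ and every local system $\pi$. In particular, $T$ is nowhere dense and, if $e\geq2$, it separates no connected open set.

The functor $\Gamma_T$ preserves fiber sequences. By the Postnikov tower, it suffices to treat $\bE=K(\pi,i)$, with $\pi$ locally constant and $i<e$. For $i\geq2$, the homotopy groups of $\Gamma_T(Q;\bE)$ are the groups $H_T^{i-*}(Q;\pi)$, which vanish. For $i=1$, a $\pi$-torsor is a covering space. A section of it over $Q\setminus T$ extends uniquely to $Q$, because $T$ is nowhere dense and separates no connected open set. For $i=0$, two sections of a covering space that agree on a dense subset are equal.
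\end{proof}

\begin{proposition}\label{prop:pure}
If $T\subset\Delta^k\times X$ is allowable, restriction is an equivalence
$$\Gamma_T(\Delta^k\times X;\bP)\xrightarrow{\ \simeq\ }\Gamma_T(\Delta^k\times M;\bF).$$
\end{proposition}

\begin{proof}
By \eqref{eq:deligne} and (S3), we have a fiber sequence for each $s<n$,
$$\Gamma_T(\Delta^k\times U_s;\bP)\to\Gamma_T(\Delta^k\times U_{s+1};\bP)\to\prod_{\dim S=s}\Gamma_T(\Delta^k\times S;\tau_{<e(S)}\bL).$$
The sheaf $\bL$ is locally constant, and a manifold with boundary is homotopy equivalent to its interior. Hence $\Delta^k$ can be replaced by $\mathring\Delta^k$ in the last term. This term is contractible by \eqref{eq:allow} and Lemma~\ref{lem:pure}.
\end{proof}

\subsection{Moving lemma}

\begin{proposition}\label{prop:move}
Let $Y=\Delta^k\times X$. Let $T_0\subset B\subset Y$ be closed subsets, with $\partial\Delta^k\times X\subset B$. Let $\sigma\in\Gamma(Y;\bP)$, and let $h$ be a trivialization of $\sigma$ over $B\setminus T_0$. Then there is a closed subset $T\subset Y$ with the following properties.
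\begin{enumerate}[(i)]
\item We have $T\cap B=T_0$, and $h$ extends over $Y\setminus T$.
\item For every stratum $S$, the set $(T\setminus B)\cap(\Delta^k\times S)$ is a countable union of compact sets of dimension at most $k+\dim S-e(S)$.
\item If $e(S)\geq\dim S$ for all strata, the fibers of $T\setminus B\to\Delta^k$ are countable.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bE$ be the sheaf of trivializations of $\sigma$. By Lemma~\ref{lem:constr}, its restriction to $\mathring\Delta^k\times S$ is locally constant and $m$-connective, where $m=\max(e(S)-1,-1)$.

Set $Y_s=B\cup(\Delta^k\times X_s)$. Suppose that a closed set $T\subset Y_{s-1}$ and a section $h$ of $\bE$ over $Y_{s-1}\setminus T$ have been constructed. By (S2), this section extends to a closed neighborhood $N_0$ of $Y_{s-1}\setminus T$ in $Y_s\setminus T$. The difference $Q=Y_s\setminus Y_{s-1}$ is a manifold of dimension $k+s$. Choose a locally finite sequence of compact sets $K_1,K_2,\dots$ in $Q$ whose interiors cover $Q$. We require each $K_a$ to lie in a product chart $O_a\subset\mathring\Delta^k\times\R^s$ of $Q$, over a single stratum. Put $N_a=N_0\cup K_1\cup\dots\cup K_a$.

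\medskip
$\bullet$ \emph{Extension over one chart.} We construct compact sets $\emptyset=T^0\subset T^1\subset\cdots$ in $Q$, with $T^a\setminus T^{a-1}\subset K_a\setminus N_{a-1}$, and successive extensions of $h$ over $N_a\setminus T^a$.

Assume this done for $a-1$, and let $O=O_a\setminus T^{a-1}$. This is an open subset of $\R^k\times\R^s$. By (S2), the section $h$ extends from $N_{a-1}\cap O$ to a neighborhood $W$ of this set in $O$. Choose a locally finite rectilinear triangulation of $O$, so fine that the subcomplex $\Lambda$ generated by the simplices meeting $N_{a-1}$ lies in $W$. By (S4) and obstruction theory, $h|_\Lambda$ extends over the union $\Lambda'$ of $\Lambda$ and the $m$-skeleton.

Form a derived subdivision by choosing a point $b_\alpha$ in the interior of each simplex $\alpha$. Let $D$ be the union of its closed simplices that miss $\Lambda'$. Then $O\setminus D$ deformation retracts onto $\Lambda'$, so the section extends over $O\setminus D$. A simplex of $D$ has vertices $b_{\alpha_0},\dots,b_{\alpha_r}$, where
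\begin{equation}\label{eq:flag}
\alpha_0<\dots<\alpha_r\quad\text{and}\quad\dim\alpha_i\geq m+1+i.
\end{equation}
Hence $\dim D\leq k+s-m-1\leq k+s-e(S)$. Set $T^a=T^{a-1}\cup(D\cap K_a)$. This set is compact, since $D$ is closed in $O$. The sections over $N_{a-1}\setminus T^{a-1}$ and $K_a\setminus T^a$ agree on the intersection, and they glue by (S1).

\medskip
$\bullet$ \emph{Passage to the limit.} By local finiteness, $T'=\bigcup_aT^a$ is closed in $Q$. It misses $N_0$, so $T\cup T'$ is closed in $Y_s$. The interiors of the $N_a$ cover $Y_s\setminus T$, so our compatible sections define a section over $Y_s\setminus(T\cup T')$. Induction on $s$ gives (i) and (ii).

\medskip
$\bullet$ \emph{Property} (iii). Here $m+1\geq s$. By \eqref{eq:flag}, the projection of $\alpha_i$ to $\R^k$ has dimension at least $i$. Choose the points $b_\alpha$ in order of increasing dimension. For every flag \eqref{eq:flag} ending at $\alpha_i$, we can then require that the projection of $b_{\alpha_i}$ avoid the affine span of the projections of $b_{\alpha_0},\dots,b_{\alpha_{i-1}}$. This excludes only finitely many proper affine subspaces of $\alpha_i$. Each simplex of $D$ now projects injectively to $\Delta^k$. The whole construction uses countably many simplices, which proves (iii).
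\end{proof}

\section{Poincar\'e duality}\label{sec:dual}

\subsection{The duality map}
By Proposition~\ref{prop:pure}, a cycle extends in an essentially unique way to a section of $\bP$ with the same support. Forgetting the support gives maps
\begin{equation}\label{eq:map}
\Gamma_T(\Delta^k\times M;\bF)\xleftarrow{\ \simeq\ }\Gamma_T(\Delta^k\times X;\bP)\longrightarrow\Gamma(\Delta^k\times X;\bP),
\end{equation}
natural in $[k]$ and in $T$. By (S3), the simplicial space on the right is constant, with value $\Gamma(X;\bP)$. If $T$ is compact, the map factors through $\colim_K\Gamma_{\Delta^k\times K}(\Delta^k\times X;\bP)\simeq\Gamma_c(X;\bP)$, where $K\subset X$ is compact.

\subsection{Main theorem}

\begin{theorem}\label{thm:dual}
Let $(X,\p)$ be a second-countable perverse pseudomanifold, let $c\geq0$, and let $\bF$ be a locally constant sheaf of pointed $c$-connective spaces on the regular part. The maps \eqref{eq:map} induce equivalences
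$$\gZ^{\infty,\p}(X;\bF)\xrightarrow{\ \simeq\ }\Gamma(X;\bP_\p\bF)
\qquad\text{and}\qquad
\gZ^{\p}(X;\bF)\xrightarrow{\ \simeq\ }\Gamma_c(X;\bP_\p\bF).$$
\end{theorem}

\begin{proof}
Set $E_k=\coprod_{T\text{ thin}}\Gamma_T(\Delta^k\times X;\bP)$ and $E'_k=\Gamma(\Delta^k\times X;\bP)$. By Proposition~\ref{prop:pure} and (S5), it suffices to show that $E_\bullet\to E'_\bullet$ is a trivial fibration.

Sections glue along finite closed covers. Therefore a point of $E(\partial\Delta^k)\times_{E'(\partial\Delta^k)}E'_k$ consists of:
\begin{itemize}
\item a closed set $T_0\subset\partial\Delta^k\times X$ which is thin over each proper face;
\item a section $\sigma$ of $\bP$ over $\Delta^k\times X$;
\item a trivialization of $\sigma$ over $(\partial\Delta^k\times X)\setminus T_0$.
\end{itemize}
Apply Proposition~\ref{prop:move} with $B=\partial\Delta^k\times X$. The resulting set $T$ satisfies \eqref{eq:allow} for the proper faces, by (i). It satisfies \eqref{eq:allow} for $F=\Delta^k$, by (ii) and the countable sum theorem for dimension. So $T$ is thin, and $\sigma$ with its extended trivialization is the required lift.

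With compact supports, the data also include a compact set $K\subset X$ such that $T_0\subset\partial\Delta^k\times K$, and a trivialization of $\sigma$ off $\Delta^k\times K$ which is compatible with the one on the boundary. Choose a compact neighborhood $K'$ of $K$ and apply Proposition~\ref{prop:move} with
$$B=(\partial\Delta^k\times X)\cup\big(\Delta^k\times(X\setminus\mathrm{int}\,K')\big).$$
Then $T$ is thin and contained in $\Delta^k\times K'$, and the trivialization off $\Delta^k\times K'$ is unchanged. This gives a lift after replacing $K$ by $K'$, which is what the colimit defining $\Gamma_c$ requires.
\end{proof}

\begin{remark}\label{rem:variants}
The same proof applies to two other classes of supports, which we need below.
\begin{enumerate}[(a)]
\item Thin sets can be replaced by allowable sets. Indeed, Proposition~\ref{prop:pure} imposes no condition on the regular part.
\item Suppose that $e(S)\geq\dim S$ for all strata. For $U\subset X$ open, let
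$$E^\omega_k(U)=\coprod_T\Gamma_T(\Delta^k\times X;\bP),$$
where $T$ runs over the compact subsets of $\Delta^k\times U$ with countable fibers over $\Delta^k$. Using (iii) instead of (ii), we get an equivalence $|E^\omega_\bullet(U)|\simeq\Gamma_c(U;\bP)$, natural in $U$.
\end{enumerate}
\end{remark}

\subsection{Eilenberg--MacLane spaces and Thom spaces}
Let $\crH^*_\p$ and $\mathfrak H_*^{\infty,\p}$ denote the blown-up intersection cohomology and the Borel--Moore intersection homology of \cite{ST}.

\begin{corollary}
Let $R$ be a commutative ring. For $i\geq0$, we have
$$\pi_i\,\gZ^{\infty,\p}(X;K(R,c))\cong\crH^{c-i}_\p(X;R).$$
If $X$ is oriented, this group is also isomorphic to $\mathfrak H^{\infty,\p}_{n-c+i}(X;R)$.
\end{corollary}

\begin{proof}
The functor $\mathbf A\mapsto\Omega^\infty(\mathbf A[c])$, from complexes of sheaves to sheaves of pointed spaces, commutes with direct images, inverse images and fibers. It takes the cohomological truncation in degrees $\leq\p(S)$ to $\tau_{\geq c-\p(S)}$. So it takes the usual Deligne sheaf to $\bP_\p K(R,c)$. The hypercohomology of the Deligne sheaf is $\crH^*_\p(X;R)$ by \cite{CST1}, and Theorem~\ref{thm:dual} gives the first assertion. The second is the main theorem of \cite{ST}.
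\end{proof}

Suppose now that $M$ has a smooth structure; no compatibility with the singular strata is required. Let $\eta$ be a vector bundle of rank $c\geq1$ over a closed smooth manifold, with Thom space $\mathrm{Th}\,\eta$. An \emph{$\eta$-submanifold} of $M$ is a smooth submanifold $N$ of codimension $c$, closed as a subset of $M$, with a bundle map from its normal bundle to $\eta$. It is \emph{allowable} if its closure in $X$ is, that is, if
$$\dim(\overline N\cap S)\leq\dim N-\codim S+\p(S)$$
for all singular strata. A cobordism in $\Delta^1\times M$ is \emph{allowable} if its closure in $\Delta^1\times X$ is.

\begin{corollary}\label{cor:PT}
The Pontryagin--Thom construction is a bijection from the set of allowable $\eta$-submanifolds, modulo allowable cobordism, onto $\pi_0\Gamma(X;\bP_\p\mathrm{Th}\,\eta)$.
\end{corollary}

\begin{proof}
Fix a metric $d$ on $\Delta^k\times X$. For a closed set $T$, put
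$$T^+=T\cup\{y\in\Delta^k\times M\mid 2d(y,T)\leq d(y,\Delta^k\times\Sigma)\}.$$
This closed set is a neighborhood of $T\cap(\Delta^k\times M)$ and has the same singular part as $T$. Hence it is allowable if $T$ is. Call a map $f\colon\Delta^k\times M\to\mathrm{Th}\,\eta$ \emph{allowable} if it takes the value $*$ outside an allowable set.

We first show that $\pi_0\Gamma(X;\bP)$ is the set of allowable maps on $M$ modulo allowable homotopy. We use Remark~\ref{rem:variants}(a). A point of $\Gamma_T(\Delta^k\times M;\mathrm{Th}\,\eta)$ is a map $f$ together with a homotopy $h$ from $f$ to $*$, defined off $T$. Choose $\varphi\colon\Delta^k\times M\to[0,1]$ equal to $0$ near $T\cap(\Delta^k\times M)$ and to $1$ off $T^+$. Let $f'$ equal $f$ on $T$, and set $f'(y)=h(y,\varphi(y))$ elsewhere. Then $f'$ is allowable and, with its constant trivialization, lies in the component of $(f,h)$ in $\Gamma_{T^+}$. For $k=0$, this proves surjectivity.

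If two allowable maps have the same class, the trivial fibration in the proof of Theorem~\ref{thm:dual} joins them by a $1$-simplex $(T,f,h)$. By homotopy extension, we may assume that $f$ restricts to the given maps and that $h$ is constant on the two ends. Then $f'$ is an allowable homotopy between them.

It remains to check that Thom's constructions (\cite{Thom}) preserve allowability. A map can be made transverse to the zero section by a deformation inside $f^{-1}(\mathrm{Th}\,\eta\setminus *)$. The inverse image of the zero section is then allowable, and the same holds for homotopies. Conversely, the collapse map of a submanifold or cobordism $N$ can be built from a tubular neighborhood inside $(\overline N)^+$. Finally, the usual homotopy from a transverse map to the collapse map of its zero set is supported in the union of their supports.
\end{proof}

\section{Configuration spaces}\label{sec:conf}

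In this section, $c=n$ and $\p(S)\leq\codim S-1$ for every singular stratum. This includes the perversities of \cite{GM1}. We set
$$q(S)=\codim S-\p(S)=D\p(S)+2=e(S)-\dim S,$$
so that $q(S)\geq1$ on singular strata and Remark~\ref{rem:variants}(b) applies.

\subsection{Allowable configurations and scanning}
Let $A$ be a pointed connected CW complex. Let $B$ be a polyhedron and $W\subset B\times M$ an open set. A \emph{family of configurations} on $W$ is a function $\xi\colon W\to A$ with the following property. Each point has a neighborhood $B'\times V\subset W$, with $V$ open, such that $\xi(t,-)$ differs from $*$ at no more than one point of $V$ for each $t\in B'$, and the resulting map $B'\to V^\bullet\wedge A$ is continuous. Here $V^\bullet$ is the one-point compactification. Families can be pulled back along maps of parameter spaces, glued along finite closed covers of $B$, and transported by isotopies.

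\begin{definition}\label{def:gajer}
For $U\subset X$ open, let $\crG_\p(U;A)$ be the following simplicial set. A $k$-simplex is a family $\xi$ on $\Delta^k\times M$ for which the closure $T$ of $\{\xi\neq*\}$ in $\Delta^k\times X$ satisfies two conditions.
\begin{enumerate}[(a)]
\item It is a compact subset of $\Delta^k\times U$ with finite fibers over $\Delta^k$.
\item For each face $F$ and each singular stratum $S$, the projection of $T\cap(F\times S)$ to $F$ lies in a compact polyhedron of dimension at most $\dim F-\codim S+\p(S)$.
\end{enumerate}
\end{definition}

Condition (b) is the condition on full simplices of \cite{Gaj,CST2}, applied to the parameters at which some particle reaches $S$. A particle loses its label when it reaches $\Sigma$.

Let $\bF_A$ be the sheaf on $M$ associated with $V\mapsto\{\text{families on }\Delta^\bullet\times V\}$. Its stalk at $x$ is $\colim_{V\ni x}\Sing(V^\bullet\wedge A)$. Between Euclidean open sets, the transition maps are equivalences. Hence $\bF_A$ is locally constant with fiber $S^n\wedge A$; it is the fiberwise smash product of $A$ with the compactified tangent bundle.

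The inverse image of $\bF_A$ on $\Delta^k\times M$ is associated with $W\mapsto\{\text{families on }\Delta^\bullet\times W\}$, as one checks on stalks. A family supported in $T$ thus defines a point of $\Gamma_T(\Delta^k\times M;\bF_A)$. If $T$ satisfies (a) and (b), it is allowable, because a map of compact metric spaces with finite fibers does not lower dimension. Such sets are closed under finite unions. Taking the filtered colimit over $T$ in \eqref{eq:map}, we obtain the \emph{scanning map}
$$\crG_\p(U;A)\to\Gamma_c(U;\bP_\p\bF_A),$$
which is natural in $U$.

\begin{theorem}\label{thm:scan}
Let $(X,\p)$ be a second-countable perverse pseudomanifold with $\p(S)\leq\codim S-1$ on singular strata, and let $A$ be a pointed connected CW complex. Then scanning is an equivalence
$$\crG_\p(X;A)\xrightarrow{\ \simeq\ }\Gamma_c(X;\bP_\p\bF_A).$$
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:scan}}
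We use a nonabelian form of the usual Mayer--Vietoris argument. A family $\cU$ of open subsets of $U$ is an \emph{$\omega$-cover} if it is closed under binary intersections and each countable compact subset of $U$ lies in one of its members. Consider the following properties of a covariant functor $\Phi$ from open subsets of $X$ to pointed spaces.
\begin{enumerate}[(H1)]
\item The functor $\Phi$ takes finite disjoint unions to products.
\item For each $\omega$-cover $\cU$ of an open set $U$, we have $\colim_{V\in\cU}\Phi(V)\simeq\Phi(U)$.
\item For each conical chart $U$ along a singular stratum $S$, the map $\Phi(U\setminus S)\to\Phi(U)$ exhibits $\Phi(U)$ as the truncation $\tau_{\leq D\p(S)}\Phi(U\setminus S)$.
\end{enumerate}

\begin{proposition}\label{prop:compare}
Let $\Phi\to\Psi$ be a natural transformation between functors satisfying \textup{(H1)--(H3)}, compatible with the products in \textup{(H1)}. If it is an equivalence on the Euclidean open subsets of $M$, then it is an equivalence on every open subset of $X$.
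\end{proposition}

\begin{proof}
Call an open set \emph{good} if the transformation is an equivalence on it. We show by descending induction on $s$ that all open subsets of $U_s$ are good, starting from $U_{n+1}=\emptyset$.

In a chart $\R^s\times\rc L$, a \emph{box} is the product of an open rectangle with a cone of radius $\varepsilon$. A box is itself a conical chart. It is good by hypothesis if $s=n$, and by (H3) and induction if $s<n$.

Let $U$ be open in this chart. Let $\cU$ consist of the open subsets of $U$ which are disjoint unions of finitely many boxes and of an open set missing $\R^s\times\{\tv\}$. They are good by (H1), and $\cU$ is closed under intersections. Let $T\subset U$ be countable and compact. Choose a fine rectangular grid in $\R^s$ whose hyperplanes miss the projection of $T$, and a small $\varepsilon$ which is not the radial coordinate of a point of $T$. The corresponding boxes that meet $T\cap(\R^s\times\{\tv\})$ have closures in $U$ and boundaries disjoint from $T$. Adding the complement in $U$ of these closures and of $\R^s\times\{\tv\}$, we get a member of $\cU$ containing $T$. By (H2), $U$ is good.

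Now let $U\subset U_s$ be arbitrary. Call an open set \emph{small} if it lies in $U_{s+1}$ or in a chart along a stratum of dimension $s$. Small sets are good. A countable compact set is zero-dimensional, so it lies in a finite disjoint union of small sets. These unions form an $\omega$-cover of $U$, and $U$ is good by (H1) and (H2).
\end{proof}

\begin{proposition}\label{prop:gamma}
For every locally constant sheaf $\bF$ of pointed $n$-connective spaces on $M$, the functor $\Gamma_c(-;\bP_\p\bF)$ satisfies \textup{(H1)--(H3)}.
\end{proposition}

\begin{proof}
Property (H1) is clear.

\medskip
$\bullet$ \emph{Property} (H2). Choose a trivial fibration $H\to E^\omega_\bullet(U)$ from a simplicial set. For $V\subset U$, the simplicial space $E^\omega_\bullet(V)$ is degreewise a union of components of $E^\omega_\bullet(U)$. Let $H(V)\subset H$ be its inverse image. By (S5) and Remark~\ref{rem:variants}(b), we have $|H(V)|\simeq\Gamma_c(V;\bP)$, naturally in $V$. Since $H(V\cap V')=H(V)\cap H(V')$, the colimit in (H2) is the union $H^\cU=\bigcup_{V\in\cU}H(V)$. We must show that the relative homotopy groups of $(H,H^\cU)$ vanish.

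By simplicial approximation, a relative class is represented by a map $(K,K')\to(H,H^\cU)$, where $(K,K')$ is a finite ordered simplicial pair. This map gives a compact set $T\subset|K|\times U$ with countable fibers and a point of $\Gamma_T(|K|\times X;\bP)$. By compactness, each point of $|K|$ has a neighborhood over which $T$ lies in a single member of $\cU$.

Choose a triangulation $\Lambda$ of $|K|\times[0,1]$ which subdivides the prisms, equals $K$ at the bottom, and is subordinate to these neighborhoods at the top. Order its vertices compatibly with $K$. Pulling back along the projection gives a map $\Lambda\to E^\omega_\bullet(U)$. By (S5), it lifts to a map $\Lambda\to H$ extending the given map on $K$. The top and $|K'|\times[0,1]$ are sent into $H^\cU$, so the class is trivial.

\medskip
$\bullet$ \emph{Property} (H3). Let $U=\R^s\times\rc L$ and $U^\circ=U\setminus S$. Write $q=q(S)$ and $e=e(S)=s+q$. For $k<q$, a thin subset of $\Delta^k\times U$ misses $\Delta^k\times S$. Hence the simplicial spaces defining $\gZ^\p(U^\circ;\bF)$ and $\gZ^\p(U;\bF)$ agree in degrees at most $q-1$. By Theorem~\ref{thm:dual}, the map $\Gamma_c(U^\circ;\bP)\to\Gamma_c(U;\bP)$ becomes an equivalence after applying $\tau_{\leq q-2}$.

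It remains to see that $\Gamma_c(U;\bP)$ is $(q-2)$-truncated. The sets
$$K_\rho=\{(u,[x,r])\mid |u|^2+r^2\leq\rho^2\}$$
are cofinal among the compact subsets of $U$. Both $U^\circ$ and $U^\circ\setminus K_\rho$ are products of $L$ with a contractible space. By Lemma~\ref{lem:constr} and (S3), the space $\Gamma_{K_\rho}(U^\circ;\bP)$ is contractible. So \eqref{eq:deligne} gives
$$\Gamma_c(U;\bP)\simeq\Omega\,\Gamma_c(\R^s;\tau_{<e}\bL)\simeq\Omega^{s+1}\tau_{<e}\bL_{(0,\tv)}.$$
This space has no homotopy above degree $e-s-2=q-2=D\p(S)$.
\end{proof}

\begin{proposition}\label{prop:gajer}
The functor $\crG_\p(-;A)$ satisfies \textup{(H1)--(H3)}.
\end{proposition}

\begin{proof}
Write $\crG=\crG_\p(-;A)$. Property (H1) is clear.

\medskip
$\bullet$ \emph{Property} (H2). As above, the colimit is the union $\crG^\cU$ of the $\crG(V)$, and we consider a map $(K,K')\to(\crG(U),\crG^\cU)$. It is a family over $|K|$, and the closure $T$ of its support is compact with finite fibers. Choose $\Lambda$ as in the previous proof. We perturb the projection $|\Lambda|\to|K|$ so that the pulled back family satisfies condition (b) of Definition~\ref{def:gajer}.

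Move the image of each vertex of $\Lambda$ slightly inside the open simplex of $K$ which contains it, and extend affinely. The bottom is unchanged. An open simplex $\lambda$ of $\Lambda$ is sent into the open simplex $\alpha$ of $K$ spanned by the carriers of its vertices. The evaluation map
$$\{\text{perturbations}\}\times\lambda\to\alpha$$
is a submersion. Indeed, the directions of these carriers, together with the differences between the images of the vertices, span the direction of $\alpha$.

The set $T$ meets finitely many strata. For each singular one, $S$, the parameters in $\alpha$ over which $T$ meets $S$ lie in finitely many affine subspaces of codimension at least $q(S)$. For a generic perturbation, every $\lambda$ is transverse to all these subspaces. Their inverse images then have codimension at least $q(S)$ in each open simplex of $\Lambda$, which gives (b). We obtain a map $\Lambda\to\crG(U)$. If the perturbation is small, it sends the top and $|K'|\times[0,1]$ into $\crG^\cU$.

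\medskip
$\bullet$ \emph{Property} (H3). First, $\crG(U)$ is a Kan complex, by the argument of \cite{Gaj,CST2}. Project $\Delta^k$ onto its $i$th horn, parallel to the segment joining the $i$th vertex to the barycenter of the opposite face. This piecewise affine map has fibers of dimension at most one and is injective on that face. So the inverse image of a family on the horn satisfies (a) and (b).

Let $U=\R^s\times\rc L$ and $q=q(S)$. By (b), the complexes $\crG(U\setminus S)$ and $\crG(U)$ have the same $(q-1)$-skeleton. It therefore suffices to extend each map $\xi\colon\partial\Delta^k\to\crG(U)$ over $\Delta^k$ when $k\geq q$.

Let $b$ be the barycenter of $\Delta^k$ and let $\delta_\mu(u,[x,r])=(\mu u,[x,\mu r])$. Over $(1-\mu)b+\mu t$, with $t\in\partial\Delta^k$ and $0<\mu\leq1$, place the configuration $\delta_\mu(\xi(t,-))$. Over $b$, place the empty configuration. This is a family, since any compact subset of $M$ contains no particle for small $\mu$. Its support lies in the cone on the support of $\xi$ with apex $(b,(0,\tv))$, so (a) holds. The dilations preserve the strata. For each stratum, the set of parameters in (b) is thus replaced by a subset of its cone, whose dimension is larger by one. The apex adds the single parameter $b$, and only for the stratum $S$. This is permitted because $k-q\geq0$.
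\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scan}]
Scanning is compatible with disjoint unions. By Propositions~\ref{prop:compare}, \ref{prop:gamma} and \ref{prop:gajer}, it suffices to treat $X=M=\R^n$.

Let $C(\R^n;A)$ be the usual labelled configuration space. Both $\crG_\p(\R^n;A)$ and $\Sing C(\R^n;A)$ contain the simplicial set of families which, locally on $\Delta^k$, are given by finitely many continuous particles $(x_i(t),a_i(t))$ with distinct positions. Choose a pointed homotopy from the identity of $A$ to a map collapsing a neighborhood of $*$. Applied to the labels, it preserves these three simplicial sets and deforms the first two into the third. Hence $\crG_\p(\R^n;A)\simeq C(\R^n;A)$.

Translations trivialize $\bF_A$. In this trivialization, our map sends a configuration to the function whose value at $x$ is its restriction to a small ball centered at $x$. This is the classical scanning map $C(\R^n;A)\to\Omega^n(S^n\wedge A)$, which is an equivalence for connected $A$ (\cite{May,Seg}; see \cite{Bod} for this form).
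\end{proof}

\begin{example}
Let $X$ be the suspension of a closed manifold $L$, with the same perversity value at both poles, and let $e=c-\p(\tv)$. For any coefficient system $\bF$, set $E=\Gamma(L\times\R;\bF)$. By \eqref{eq:deligne} and Theorem~\ref{thm:dual},
$$\gZ^\p(X;\bF)\simeq\fib(E\to\tau_{<e}E\times\tau_{<e}E)\simeq\tau_{\geq e}E\times\Omega\,\tau_{<e}E.$$
For $\bF=K(R,c)$, this is the usual formula for the intersection cohomology of a suspension. For $\bF=\bF_A$, with $c=n$ and $\p(\tv)\leq n-1$, it gives the whole homotopy type of $\crG_\p(X;A)$.
\end{example}

\begin{example}\label{ex:strat}
Let $X=\R^n$ with $n\geq2$, let $A=S^1$, and take the top perversity. For the trivial stratification, $\crG_\p(X;A)\simeq\Omega^nS^{n+1}$. If the origin is declared a stratum, (H3) gives $\crG_\p(X;A)\simeq\tau_{\leq0}\,\crG_\p(\R^n\setminus\{0\};A)$, which is a point. Duality holds for both stratifications, but the two answers differ.
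\end{example}

\begin{thebibliography}{99}

\bibitem{AFT} D.~Ayala, J.~Francis and H.~L.~Tanaka, \emph{Factorization homology of stratified spaces}, Selecta Math. (N.S.) \textbf{23} (2017), 293--362.

\bibitem{Bod} C.-F.~B\"odigheimer, \emph{Stable splittings of mapping spaces}, Algebraic topology (Seattle, 1985), Lecture Notes in Math. 1286, Springer, 1987, 174--187.

\bibitem{Bor} K.~Borsuk, \emph{Un th\'eor\`eme sur les prolongements des transformations}, Fund. Math. \textbf{29} (1937).

\bibitem{CST1} D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Blown-up intersection cochains and Deligne's sheaves}, Geom. Dedicata \textbf{204} (2020).

\bibitem{CST2} D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Relation between intersection homology and homotopy groups}, arXiv:2211.06096.

\bibitem{Eil} S.~Eilenberg, \emph{Un th\'eor\`eme de dualit\'e}, Fund. Math. \textbf{26} (1936).

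\bibitem{Gaj} P.~Gajer, \emph{The intersection Dold--Thom theorem}, Topology \textbf{35} (1996), 939--967; corrigendum, Topology \textbf{37} (1998).

\bibitem{GM1} M.~Goresky and R.~MacPherson, \emph{Intersection homology theory}, Topology \textbf{19} (1980), 135--162.

\bibitem{GM2} M.~Goresky and R.~MacPherson, \emph{Intersection homology II}, Invent. Math. \textbf{72} (1983), 77--129.

\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem{Lev} M.~Levine, \emph{The homotopy coniveau tower}, J. Topol. \textbf{1} (2008), 217--267.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem{May} J.~P.~May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

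\bibitem{MG} A.~Mazel-Gee, \emph{Model $\infty$-categories I: some pleasant properties of the $\infty$-category of simplicial spaces}, arXiv:1412.8411.

\bibitem{McD} D.~McDuff, \emph{Configuration spaces of positive and negative particles}, Topology \textbf{14} (1975), 91--107.

\bibitem{Sal} P.~Salvatore, \emph{Configuration spaces with summable labels}, Cohomological methods in homotopy theory, Progr. Math. 196, Birkh\"auser, 2001, 375--395.

\bibitem{ST} M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Poincar\'e duality, cap product and Borel--Moore intersection homology}, Q. J. Math. \textbf{71} (2020).

\bibitem{Seg} G.~Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. \textbf{21} (1973), 213--221.

\bibitem{Thom} R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\end{thebibliography}

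\end{document}
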